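# Intertwiners and $(q,t)$-KZ equations for quantum toroidal algebra at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct intertwining operators of the quantum toroidal algebra $U_{q,d}(\widehat{\widehat{\mathfrak{gl}}}_n)$, $n\ge3$, for horizontal representations of arbitrary level. For a vertical module of MacMahon type, intertwiners correspond bijectively to solutions of three relations for the vacuum component. All other components are iterated residues. We solve these relations for every horizontal module and compute the operator products in closed form. Level one gives back the known Fock intertwiner.

At every level, graded traces of the intertwiners satisfy a $(q,t)$-KZ equation with a diagonal $\mathcal R$-matrix. For vacuum expectation values, the diagonal equation proposed earlier for general level fails, already at level two.

## 1 Introduction and outline

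In the Wess–Zumino–Witten model the level is a free parameter, and it remains free in the $q$-KZ equation [2]. The toroidal lift of the model, which underlies the five-dimensional AGT relations, is built from intertwiners with one vertical and two horizontal legs. For $\mathfrak{gl}_1$ the intertwiner is the refined topological vertex [3], and its correlators obey the $(q,t)$-KZ equation [4]. Awata, Kanno, Mironov, Morozov, Suetake and Zenkevich [1] extended both results to $\mathfrak{gl}_n$ and matched them with Nekrasov functions on ALE spaces. Their horizontal representation has level one. They left arbitrary central charges open and proposed a form for the equation at general level.

For $\mathfrak{gl}_1$, the vertical leg has been enlarged to tensor products of Fock modules [5] and to MacMahon modules [6,7], still with horizontal level one. Chen and Ding [8] reach general levels with a six-boson realization that obeys modified Serre relations, and they treat the vertical vector representation. To our knowledge, no construction for general horizontal modules was available.

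Sec. 2 describes the representations. Sec. 3 constructs the intertwiners, and sec. 4 treats their correlators. Sec. 5 states what remains open. The technical lemmas are proved in Appendices A and B.

### 1.1 Strategic objectives

**Intertwiners for arbitrary central charges.** Theorem 1 reduces the whole system of intertwining relations to the vacuum component, with no condition on the levels. Theorem 2 gives a solution for every horizontal module $W$ of any level $C\in\mathbb C^\times$. Its vertical leg is the MacMahon module of level $C$, and its target is a spectral flow of $W$. No free field realization is used.

**The KZ equation at arbitrary level.** Theorem 3 expresses any product of these intertwiners as a universal factor of Nekrasov type times a Laurent polynomial. Theorem 4 derives the $(q,t)$-KZ equation for graded traces and identifies the traces as infinite products times theta functions.

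**The equation proposed for general level.** Proposition 5 shows that the $\mathfrak{gl}_n$ version of the proposal in [1, sec. 2] fails for generic $C$ and for every integer level above one.

### 1.2 Tactics of computations

We use four ingredients.

1. **Wheel conditions.** Correlators of the currents $E_i(z)$ lie in a shuffle algebra [9,10], whose generators are known [11].
2. **Residue pairing.** Vertical modules are dual to quotients of the same shuffle algebra, as in Neguţ's description of simple modules [12]. We pair vertical vectors directly with horizontal correlators. A related evaluation of the $\mathfrak{gl}_1$ universal $R$-matrix appears in [13].
3. **Spectral flow.** The vacuum component is an exponential of Cartan modes, of the kind used in [14]. It is a toroidal analogue of Li's $\Delta$-operator [15] and of the level $k$, spin $k/2$ vertex operators of $U_q(\widehat{\mathfrak{sl}}_2)$ [16].
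4. **Cyclicity of the trace.** Combining cyclicity with an exchange relation to obtain a difference equation is the method of [17]. Level one toroidal traces were studied in [4].

## 2 Quantum toroidal algebra and its representations

Fix $n\ge3$ and $q,d\in\mathbb C^\times$ algebraically independent over $\mathbb Q$. Put $q_1=d/q$, $q_2=q^2$, $q_3=1/(dq)$. Colors $i,j$ lie in $\mathbb Z/n\mathbb Z$. Let $a_{ij}$ be the Cartan matrix of type $A^{(1)}_{n-1}$, and let $m_{ij}=\delta_{i-1,j}-\delta_{i+1,j}$.

We take the algebra $U$ and its Drinfeld coproduct $\Delta$ in the conventions of [1, sec. 3], including the Serre relations [18]. The central element $q^c$ is denoted by $C$. The currents are
$$E_i(z)=\sum_kE_{i,k}z^{-k},\quad F_i(z)=\sum_kF_{i,k}z^{-k},\quad K_i^\pm(z)=K_i^{\pm1}e^{\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}}.$$
Define
$$\zeta_{ii}(x)=\frac{1-q_2x}{1-x},\qquad \zeta_{i,i+1}(x)=\frac{1-q_1x}{d},\qquad \zeta_{i+1,i}(x)=q_3-\frac1x,$$
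and $\zeta_{ij}=1$ otherwise. Let $G_{ij}(x)=\zeta_{ji}(1/x)/\zeta_{ij}(x)$. A superscript $\pm$ on a rational function denotes its expansion in powers of $z^{\mp1}$. The relations we need are
$$K_i^+(z)E_j(w)=G^+_{ij}(w/z)E_j(w)K_i^+(z),\qquad K_i^-(Cz)E_j(w)=G^-_{ij}(w/z)E_j(w)K_i^-(Cz),\tag{2.1}$$
$$[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\Big(\delta(Cw/z)K_i^+(z)-\delta(Cz/w)K_i^-(w)\Big),\tag{2.2}$$
$$\zeta_{ij}(w/z)E_i(z)E_j(w)=\zeta_{ji}(z/w)E_j(w)E_i(z),\tag{2.3}$$
where denominators are cleared in (2.3).

Put $A_{ij}(r)=[ra_{ij}]d^{-rm_{ij}}/r$, where $[k]=(q^k-q^{-k})/(q-q^{-1})$. Then $A_{ij}(-r)=A_{ji}(r)$, and for $r>0$
$$\begin{aligned}
[H_{i,r},E_j(z)]&=A_{ij}(r)z^rE_j(z), & [H_{i,-r},E_j(z)]&=A_{ij}(-r)(Cz)^{-r}E_j(z),\\
[H_{i,r},F_j(z)]&=-A_{ij}(r)(Cz)^rF_j(z), & [H_{i,-r},F_j(z)]&=-A_{ij}(-r)z^{-r}F_j(z),\\
[H_{i,r},H_{j,-r}]&=A_{ij}(r)\frac{C^r-C^{-r}}{q-q^{-1}}.
\end{aligned}\tag{2.4}$$
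The circulant matrix $A(r)$ has the nonzero eigenvalues $\frac{[r]}r(q^r+q^{-r}-\omega d^r-\omega^{-1}d^{-r})$, where $\omega^n=1$. We write $B(r)=A(r)^{-1}$ and $h_{i,r}=\sum_jB_{ij}(r)H_{j,r}$.

### 2.1 Horizontal representations

A *horizontal module of level $C$* is a $U$-module $W=\bigoplus_{e\ge0}W_e$ with the following properties:

- $q^c$ acts as the scalar $C$;
- $K_i$ has degree $0$ and $H_{i,r}$ has degree $-r$;
- $E_{i,k}$ and $F_{i,k}$ change the degree by $-k$, up to an error bounded independently of $k$.

We call $W$ *homogeneous* if the error is zero. The algebra also acts on $\widehat W=\prod_eW_e$. A *matrix element* of an operator means one graded component of its value on one vector.

Tensor products of horizontal modules are horizontal. The Fock modules $\mathcal F$ of level $(1,0)$ in [1,19] are homogeneous with $C=q$, so their $k$-fold products have $C=q^k$. Twisting MacMahon modules by Miki's automorphism [10,20] gives homogeneous modules with finite-dimensional $W_e$ for every $C$.

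Given monomials $\tau_i(z)=c_iz^{-N_i}$, the *spectral flow* $W^\tau$ is $W$ with the action
$$E_i(z)\mapsto\tau_i(z)E_i(z),\qquad F_i(z)\mapsto\tau_i(z)^{-1}F_i(z),\qquad K_i^\pm(z)\mapsto C^{\mp N_i}K_i^\pm(z).$$
It is again horizontal.

Let $z_1,\dots,z_N$ have colors $i_1,\dots,i_N$. Let $S$ be the space of Laurent polynomials, symmetric in the variables of each color, that satisfy the *wheel conditions*. These require vanishing whenever two variables of color $i$ and one of a neighboring color take the values
$$(q_1y,\ q_3^{-1}y;\ y)\ \text{ for color } i+1,\qquad (q_3y,\ q_1^{-1}y;\ y)\ \text{ for color } i-1.$$
The space $S$ is stable under multiplication by color-symmetric Laurent polynomials. We use two published facts.

**(F1)** [11, Theorem 1.1] The space $S$ is spanned by the color symmetrizations of $z_1^{k_1}\cdots z_N^{k_N}\prod_{a<b}\zeta_{i_ai_b}(z_b/z_a)$, over all $k_a\in\mathbb Z$ and all orderings of the colors. The conventions of [11] differ from ours by rescaling the variables and by a common symmetric factor.

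**(F2)** [9; 10, sec. 3] The Serre relations imply the wheel conditions for matrix elements of the symmetrized current
$$\mathbf E(z_1,\dots,z_N)=\prod_{a<b}\zeta_{i_ai_b}(z_b/z_a)\;E_{i_1}(z_1)\cdots E_{i_N}(z_N).\tag{2.5}$$

Appendix A makes (2.5) precise.

### 2.2 Vertical representations

Let $P_i(z)$ and $\tilde P_i(z)$ be polynomials in $z^{-1}$ of equal degree, with $P_i(\infty)=1$. Assume that $\psi_i=\tilde P_i/P_i$ satisfies $\psi_i(0)\psi_i(\infty)=1$.

For signs $\epsilon_1,\dots,\epsilon_N$, let $\iota_\epsilon$ expand a rational function first in $z_1^{-\epsilon_1}$, then each coefficient in $z_2^{-\epsilon_2}$, and so on. Put $\mathcal D=\sum_\epsilon\epsilon_1\cdots\epsilon_N\,\iota_\epsilon$. The coefficients of $\mathcal D\rho$ are iterated sums of residues away from $0$ and $\infty$.

We pair the free algebra $T$ on the symbols $E_{i,k}$ with $S$ by
$$\big\langle E_{i_1}(z_1)\cdots E_{i_N}(z_N),f\big\rangle_P=\mathcal D\,\frac{f(z_1,\dots,z_N)}{\prod_aP_{i_a}(z_a)\prod_{a<b}\zeta_{i_ai_b}(z_b/z_a)},\tag{2.6}$$
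and define
$$M=M(P,\tilde P)=T/\{u:\langle u,S\rangle_P=0\}.$$
By Lemma B.1, $M$ is a $U$-module with $q^c=1$. It is generated under the $E_{i,k}$ by the class $|\varnothing)$ of $1$, and
$$F_i(z)|\varnothing)=0,\qquad K_i^\pm(z)|\varnothing)=\psi_i^\pm(z)|\varnothing),\qquad P_i(z)E_i(z)|\varnothing)=0.\tag{2.7}$$
Every irreducible lowest weight module with rational lowest weight is a quotient of such an $M$.

The *MacMahon module* $M_j(L,v)$ of color $j$ and level $L$ is the case
$$P_j=1-v/z,\qquad \tilde P_j=L^{-1}-Lv/z,\qquad P_i=\tilde P_i=1\quad(i\ne j).$$
A box $\square=(a,b,c)$ of a plane partition has color $\bar c(\square)=j+a-b$ and content $\chi_\square=q_3^{a-1}q_1^{b-1}q_2^{c-1}$. We use one more published fact.

**(F3)** [18] For generic $L$, the irreducible module with this lowest weight has a basis $|\Lambda)$ labeled by plane partitions. The currents $K_i^\pm(z)$ have simple joint spectrum, with eigenvalues $\psi_i(z)\prod_{\square\in\Lambda}G_{i,\bar c(\square)}(v\chi_\square/z)$. The current $E_i(z)$ adds each addable box of color $i$ with a nonzero coefficient. At $L=q^k$, the $\Lambda$ containing the box $(1,1,k+1)$ span a submodule. For $k=1$ the quotient is the vertical Fock module.

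By Lemma B.2, this basis is available in $M_j(L,v)$ for every $L$.

## 3 Construction of the intertwining operator

Let $W,W'$ be horizontal modules of level $C$. The sums in the coproduct are finite on $M\otimes W$, so this space is a $U$-module. An intertwiner is a $U$-linear map $\Phi:M\otimes W\to\widehat{W'}$. In terms of the components $\Phi_x=\Phi(x\otimes\cdot)$, this means
$$E_i(z)\Phi_x=\Phi_{E_i(z)x}+\Phi_{K_i^-(z)x}E_i(z),\tag{3.1}$$
$$F_i(z)\Phi_x=\Phi_{F_i(Cz)x}K_i^+(Cz)+\Phi_xF_i(z),\tag{3.2}$$
$$K_i^+(z)\Phi_x=\Phi_{K_i^+(z)x}K_i^+(z),\qquad K_i^-(Cz)\Phi_x=\Phi_{K_i^-(z)x}K_i^-(Cz).\tag{3.3}$$

### 3.1 Structure of the intertwining operator

**Theorem 1.** *The map $\Phi\mapsto Y=\Phi_\varnothing$ is a bijection from intertwiners onto the linear maps $Y:W\to\widehat{W'}$ satisfying*
$$\begin{aligned}
&\text{(a)}\quad K_i^+(z)Y=\psi_i^+(z)YK_i^+(z),\qquad K_i^-(Cz)Y=\psi_i^-(z)YK_i^-(Cz),\\
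&\text{(b)}\quad F_i(z)Y=YF_i(z),\\
&\text{(c)}\quad P_i(z)E_i(z)Y=\tilde P_i(z)YE_i(z).
\end{aligned}$$
*Its inverse is given by*
$$\Phi_{u|\varnothing)}=\langle u,\mathbf Y\rangle_P,\qquad \mathbf Y(z_1,\dots,z_N)=\prod_aP_{i_a}(z_a)\cdot\mathbf E(z_1,\dots,z_N)\,Y.\tag{3.4}$$

*Proof.* Relations (a)–(c) follow from (3.1)–(3.3) and (2.7).

We have
$$E_i(z)x\otimes w=\Delta(E_i(z))(x\otimes w)-K_i^-(z)x\otimes E_i(z)w.$$
By induction on the number of $E$'s in $x$, the subspace $|\varnothing)\otimes W$ generates $M\otimes W$ under the $\Delta(E_{i,k})$. Hence $Y$ determines $\Phi$.

Now let $Y$ satisfy (a)–(c). By Lemma A.2, the matrix elements of $\mathbf Y$ lie in $S$. Therefore (3.4) depends only on the class of $u$ in $M$. We check the three relations in turn.

*Relation (3.3).* By (2.1) and (a), moving $K_i^+(z)$ or $K_i^-(Cz)$ through $\mathbf Y$ produces the factor $\psi_i^\pm(z)\prod_aG^\pm_{ii_a}(z_a/z)$. The current $K_i^\pm(z)$ multiplies $E_{i_1}(z_1)\cdots E_{i_N}(z_N)|\varnothing)$ by the same factor. Its coefficients are Laurent polynomials in the $z_a$, so they commute with $\mathcal D$. This gives (3.3).

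*Relation (3.1).* Write $\mathbf z=(z_1,\dots,z_N)$, give $z$ the color $i$, and put
$$\rho=\frac{\mathbf Y(z,\mathbf z)}{P_i(z)\prod_a\zeta_{ii_a}(z_a/z)}.$$
Lemma A.2 gives the two expansions in $z$:
$$\rho^+=E_i(z)\mathbf Y(\mathbf z),\qquad \rho^-=\psi_i^-(z)\prod_aG^-_{ii_a}(z_a/z)\;\mathbf Y(\mathbf z)E_i(z).$$
Divide $\rho^+-\rho^-$ by the denominator of (2.6) and apply $\mathcal D$ in $\mathbf z$. By the definition of $\mathcal D$ in $N+1$ variables, the result is $\Phi_{E_i(z)x}$, where $x=E_{i_1}(z_1)\cdots E_{i_N}(z_N)|\varnothing)$. By the formulas for $\rho^\pm$, it also equals $E_i(z)\Phi_x-\Phi_{K_i^-(z)x}E_i(z)$.

*Relation (3.2).* Let $Z=F_{j,l}\Phi-\Phi\Delta(F_{j,l})$. By (2.2), $[E_{i,k},F_{j,l}]$ is a combination of modes of $K^\pm_i$. Since $\Phi$ intertwines these modes and the $E_{i,k}$, we get
$$Z\,\Delta(E_{i,k})=E_{i,k}\,Z.$$
So $\ker Z$ is stable under the $\Delta(E_{i,k})$. It contains $|\varnothing)\otimes W$ by (b). Hence $Z=0$. $\square$

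### 3.2 Vacuum component of the intertwiner

Define
$$X_j^-(v)=\exp\Big(-\sum_{r>0}\frac{(Cv)^r}{r}h_{j,-r}\Big),\qquad X_j^+(v)=\exp\Big(\sum_{r>0}\frac{(C^2v)^{-r}}{r}h_{j,r}\Big).$$
These operators commute with the currents of color $i\ne j$. For color $j$, the commutators (2.4) give
$$\begin{aligned}
(1-v/z)\,E_j(z)X_j^-&=X_j^-E_j(z), & \Big(1-\frac{z}{C^2v}\Big)X_j^+E_j(z)&=E_j(z)X_j^+,\\
F_j(z)X_j^-&=(1-Cv/z)\,X_j^-F_j(z), & X_j^+F_j(z)&=\Big(1-\frac z{Cv}\Big)F_j(z)X_j^+,\\
K_j^+(z)X_j^-&=\frac{1-C^2v/z}{1-v/z}\,X_j^-K_j^+(z), & K_j^-(Cz)X_j^+&=\frac{1-z/(C^2v)}{1-z/v}\,X_j^+K_j^-(Cz).
\end{aligned}\tag{3.5}$$

Choose colors $j_1,\dots,j_m$ and any $v_1,\dots,v_m\in\mathbb C^\times$, possibly equal or resonant. Put $X^\pm=\prod_sX^\pm_{j_s}(v_s)$ and
$$P_i=\prod_{j_s=i}\Big(1-\frac{v_s}z\Big),\qquad \tilde P_i=\prod_{j_s=i}\Big(C^{-1}-\frac{Cv_s}z\Big),\qquad \tau_i=\prod_{j_s=i}\Big(-\frac{Cv_s}z\Big).$$

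**Theorem 2.** *For every horizontal module $W$ of any level $C$, there is a unique intertwiner $M(P,\tilde P)\otimes W\to\widehat{W^\tau}$ with vacuum component $X^-X^+$. Its components are*
$$\Phi_{u|\varnothing)}=X^-\,\Big\langle u,\ \prod_a\tau_{i_a}(z_a)\,\mathbf E(\mathbf z)\Big\rangle_P\,X^+,\tag{3.6}$$
*where $\mathbf E$ is taken in $W$.*

*Proof.* We check (a)–(c) for $Y=X^-X^+$. The currents on the left of $Y$ are those of $W^\tau$. Each factor below occurs once for every $s$ with $j_s=i$.

Relation (a) follows from the last line of (3.5) and the factor $C^{\mp1}$ in the spectral flow.

Relation (b) follows from the second line of (3.5) and the identity
$$-\frac z{Cv}\Big(1-\frac{Cv}z\Big)=1-\frac z{Cv}.$$

For (c), use the first line of (3.5) and
$$C^{-1}-\frac{Cv}z=-\frac{Cv}z\Big(1-\frac z{C^2v}\Big).$$
Both sides of (c) then equal $\tau_i(z)X^-E_i(z)X^+$. Theorem 1 now gives (3.6). $\square$

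### 3.3 Special levels and independent levels

**Corollary.**

*(i) An intertwiner defined on $M_j(q^k,v)\otimes W$ descends to the quotient spanned by plane partitions with at most $k$ layers if and only if $\mathbf Y(v,q_2v,\dots,q_2^kv)=0$, with all variables of color $j$.*

*(ii) For every pair $L,C\in\mathbb C^\times$ there is a nonzero intertwiner with vertical module $M_j(L,v)$ and horizontal level $C$.*

*Proof.* (i) For a single color there are no wheel conditions, so $1\in S$. By (B.2), the component of the column of height $k+1$ is a nonzero multiple of $\mathbf Y(v,\dots,q_2^kv)$. By (3.3) and (3.1), the space $\{x:\Phi_x=0\}$ is stable under $K_i^\pm(z)$ and $E_i(z)$. It is therefore spanned by basis vectors and closed under adding boxes. So it contains the submodule of (F3) exactly when it contains the column.

(ii) Take $W=W_1\otimes W_2$ with levels $L$ and $C/L$. Apply Theorem 2 to $W_1$ and use $\Phi\otimes1$. This is an intertwiner by coassociativity. $\square$

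For $k=1$, Theorem 1 and part (i) describe all intertwiners with a vertical Fock leg, at any horizontal level. For $W=\mathcal F$, the operator $X^-X^+$ is the vacuum component found in [1]. By uniqueness, (3.6) is then the intertwiner of [1].

## 4 KZ equation and Nekrasov factors at arbitrary level

From now on the vertical legs are the modules $M_j(C,v)$, and each plane partition carries the color $j$ of its module. Write $|\Lambda)=u_\Lambda|\varnothing)$ at $v=1$, and put
$$\ell_\Lambda(f)=\Big\langle u_\Lambda,\prod_a\tau_{i_a}(z_a)f\Big\rangle_P.$$
Rescaling $z\to vz$ in (2.6) gives a basis for general $v$ in which
$$\Phi_\Lambda(v)=X_j^-(v)\,\ell_\Lambda\big(\mathbf E(v\mathbf z)\big)\,X_j^+(v).\tag{4.1}$$

By (B.2), replacing $W$ by a spectral flow $W^\sigma$ only multiplies (4.1) by the monomial $\prod_\square\sigma_{\bar c(\square)}(v\chi_\square)$. We omit these framing monomials and regard all the $\Phi_\Lambda(v)$ as operators on one graded space $W$.

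### 4.1 Operator product and $\mathcal R$-matrix

For $\Lambda$ of color $i$ and $\Lambda'$ of color $j$, define
$$\Gamma_{ij}(x)=\exp\Big(-\sum_{r>0}\frac{B_{ij}(r)(1-C^{-2r})}{r^2(q-q^{-1})}x^r\Big),$$
$$\mathcal N_{\Lambda\Lambda'}(x)=\prod_{\substack{\square\in\Lambda\\ \blacksquare\in\Lambda'}}\zeta_{\bar c(\square)\bar c(\blacksquare)}\Big(\frac{x\chi_\blacksquare}{\chi_\square}\Big)\prod_{\substack{\square\in\Lambda\\ \bar c(\square)=j}}\Big(1-\frac x{\chi_\square}\Big)\prod_{\substack{\blacksquare\in\Lambda'\\ \bar c(\blacksquare)=i}}\Big(1-\frac{x\chi_\blacksquare}{C^2}\Big).$$
The subscripts $st$ below refer to the legs $\Lambda_s,\Lambda_t$.

**Theorem 3.** *For every horizontal module, as series in the ratios $v_{s+1}/v_s$,*
$$\Phi_{\Lambda_1}(v_1)\cdots\Phi_{\Lambda_m}(v_m)=\prod_{s<t}\frac{\Gamma_{st}(v_t/v_s)}{\mathcal N_{st}(v_t/v_s)}\;:\!\Phi_{\Lambda_1}(v_1)\cdots\Phi_{\Lambda_m}(v_m)\!:\,,\tag{4.2}$$
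*where*
$$:\!\Phi_{\Lambda_1}(v_1)\cdots\Phi_{\Lambda_m}(v_m)\!:\;=X^-\,(\ell_{\Lambda_1}\otimes\cdots\otimes\ell_{\Lambda_m})\big(\mathbf E(v_1\mathbf z^{(1)},\dots,v_m\mathbf z^{(m)})\big)\,X^+.$$
*This normal product is symmetric under permutations of the legs. Its matrix elements are Laurent polynomials in $v_1,\dots,v_m$.*

*Proof.* Substitute (4.1), and move every $X^-$ to the left and every $X^+$ to the right. By (2.4),
$$X_i^+(v)X_j^-(w)=\Gamma_{ij}(w/v)X_j^-(w)X_i^+(v).$$
By the first line of (3.5), passing the currents produces the inverses of the last two products in $\mathcal N$, with variables in place of contents. By (A.1), merging the symmetrized currents produces the inverse of the first product.

Each coefficient of these factors is color-symmetric in every group $\mathbf z^{(s)}$. By (B.2), $\ell_{\Lambda_s}$ evaluates it at the contents of $\Lambda_s$. This proves (4.2).

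By Lemma A.1, matrix elements of $\mathbf E$ are symmetric Laurent polynomials and satisfy the wheel conditions in each group. Only finitely many terms of $X^\pm$ contribute to a matrix element. The last two claims follow. $\square$

After the factors $\Gamma$ are divided out, exchanging $\Phi_\Lambda(v)\Phi_{\Lambda'}(w)$ therefore costs the diagonal $\mathcal R$-matrix
$$\mathcal R_{\Lambda\Lambda'}(x)=\frac{\mathcal N_{\Lambda'\Lambda}(1/x)}{\mathcal N_{\Lambda\Lambda'}(x)},\qquad x=w/v.\tag{4.3}$$
It depends on $W$ only through $C$. For $W=\mathcal F$, the normal product cancels part of $\mathcal N$ and leaves the ALE Nekrasov factor of [1].

### 4.2 KZ equation for traces

Let $W$ be homogeneous with finite-dimensional $W_e$, and let $D$ be its grading operator. Then $\Phi_\Lambda(v)=v^D\Phi_\Lambda(1)v^{-D}$. Hence
$$\mathcal T=\mathrm{Tr}_W\big(Q^D\,\Phi_{\Lambda_1}(v_1)\cdots\Phi_{\Lambda_m}(v_m)\big)$$
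is a formal power series in $v_2/v_1,\dots,v_m/v_{m-1}$ and $Qv_1/v_m$. We divide out the vacuum factor and put
$$\mathcal G=\mathcal T\Big/\Big(\prod_{s<t}\Gamma_{st}(v_t/v_s)\prod_{s\ne t}\prod_{r\ge1}\Gamma_{st}(Q^rv_t/v_s)\Big).$$
Write $\mathcal N_{st}=\nu_{st}\overline{\mathcal N}_{st}$, where $\nu_{st}(x)$ is a monomial and $\overline{\mathcal N}_{st}(0)=1$.

Let $\mathcal O$ consist of the elements of $\mathbb C[v_1^{\pm1},\dots,v_m^{\pm1}]((Q))$ that stay in this ring under all shifts $v_s\to Q^{k_s}v_s$ with $k_s\in\mathbb Z$. It is an integral domain, and the shifts act on its field of fractions. Working in this field makes convergence assumptions unnecessary.

**Theorem 4.** *At every level $C$,*
$$\mathcal G=\frac{\Theta(v_1,\dots,v_m)}{\prod_{s<t}\mathcal N_{st}(v_t/v_s)\prod_{s\ne t}\prod_{r\ge1}\overline{\mathcal N}_{st}(Q^rv_t/v_s)},\tag{4.4}$$
*where $\Theta\in\mathcal O$ is a theta function:*
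$$Q^{v_k\partial_{v_k}}\Theta=\prod_{t\ne k}\frac{\nu_{tk}(Qv_k/v_t)}{\nu_{kt}(v_t/v_k)}\;\Theta.\tag{4.5}$$
*In the field of fractions of $\mathcal O$, the function $\mathcal G$ satisfies the $(q,t)$-KZ equation*
$$\boxed{\;Q^{v_k\partial_{v_k}}\,\mathcal G=\prod_{s<k}\mathcal R_{ks}\Big(\frac{v_s}{v_k}\Big)\prod_{t>k}\mathcal R_{kt}\Big(\frac{v_t}{Qv_k}\Big)\,\mathcal G\;}\qquad k=1,\dots,m.\tag{4.6}$$

*Proof.* Put
$$\Theta=\mathrm{Tr}_W\big(Q^D:\!\Phi_{\Lambda_1}(v_1)\cdots\Phi_{\Lambda_m}(v_m)\!:\big)\prod_{s\ne t}\prod_{r\ge1}\frac{\overline{\mathcal N}_{st}(Q^rv_t/v_s)}{\Gamma_{st}(Q^rv_t/v_s)}.$$
By Theorem 3, $\Theta$ lies in $\mathbb C[v^{\pm1}][[Q]]$, is symmetric in the legs, and satisfies (4.4).

Extend the legs periodically by $\Lambda_{t+m}=\Lambda_t$ and $v_{t+m}=Qv_t$. Then
$$\Theta\prod_{s<t\le m}\nu_{st}(v_t/v_s)^{-1}=\mathcal T\,\prod_{s=1}^m\ \prod_{\substack{t>s\\ t\not\equiv s\ (\mathrm{mod}\ m)}}\frac{\overline{\mathcal N}_{st}(v_t/v_s)}{\Gamma_{st}(v_t/v_s)}.$$
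Shift all leg indices by one. The double product on the right is unchanged. So is $\mathcal T$, by cyclicity and the relation $Q^D\Phi_{\Lambda_1}(v_1)=\Phi_{\Lambda_1}(Qv_1)Q^D$. Invariance of the left side is (4.5) for $k=1$, and symmetry gives it for all $k$.

By (4.5), every shift of $\Theta$ is a monomial times $\Theta$, so $\Theta\in\mathcal O$. The infinite products in (4.4) are ratios of $Q$-Pochhammer symbols, which also lie in $\mathcal O$.

Now shift $v_k\to Qv_k$ in (4.4). For each $t\ne k$, the theta function and the infinite products together contribute
$$\mathcal N_{tk}(Qv_k/v_t)\big/\mathcal N_{kt}(v_t/v_k).$$
The finite product contributes $\mathcal N_{kt}(v_t/v_k)/\mathcal N_{kt}(v_t/(Qv_k))$ if $t>k$, and $\mathcal N_{tk}(v_k/v_t)/\mathcal N_{tk}(Qv_k/v_t)$ if $t<k$. Multiplying these and using (4.3) gives (4.6). $\square$

The traces do not vanish identically. Take $n$ legs, each a single box, one of each color. Let $W$ be a product of $k$ Fock modules. The leading term of $\Theta$ is then proportional to the vacuum expectation value of $\mathbf E$. By weight conservation, all $n$ currents act on the same tensor factor. The result is a nonzero linear form in the $k$ horizontal spectral parameters.

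### 4.3 The diagonal equation for vacuum expectation values

Put $p=C^2$, and let $\doteq$ denote equality up to a nonzero monomial in $x$. Let $g(x)$ be a scalar matrix element of $\Gamma^{-1}\Phi_\Lambda(1)\Phi_{\Lambda'}(x)$. The proposal of [1, sec. 2], stated there for $\mathfrak{gl}_1$, is to keep the diagonal level one equation and change its step to $p$. Here it reads
$$g(x/p)\doteq\mathcal R_{\Lambda\Lambda'}(x/p)\,g(x).\tag{4.7}$$
For the Fock vacuum at $C=q$, this is the equation proved in [1].

If $\Lambda'=\varnothing$ and the matrix element is taken between homogeneous Heisenberg vacua of a homogeneous module, then $g\doteq1/\mathcal N_{\Lambda\varnothing}$ whenever $g\neq0$. In that case (4.7) holds at every level. One box on each leg is enough to break it.

**Proposition 5.** *Assume $p$ is not a root of unity, and let $\Lambda=\Lambda'$ be a single box of color $j$. If a nonzero matrix element $g$, in any horizontal module, satisfies (4.7), then $q_2=p^l$ for some positive integer $l$.*

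*Proof.* Here $\mathcal N(x)=(1-q_2x)(1-x/p)$. By Theorem 3, $f(x)=(1-x)\mathcal N(x)g(x)$ is a nonzero Laurent polynomial with $f(1)=0$. Equation (4.7) becomes
$$\frac{f(x/p)}{f(x)}\doteq\frac{1-x/(pq_2)}{1-q_2x}.$$
Let $\mu(a)$ be the order of the zero of $f$ at $a\in\mathbb C^\times$. Then
$$\mu(a)-\mu(a/p)=\delta_{a,1/q_2}-\delta_{a,pq_2}.$$
We have $\mu(1)\ge1$, while $\mu(p^{-l})=0$ for large $l$. So $\mu(a)>\mu(a/p)$ for some $a=p^{-l}$ with $l\ge0$. This forces $q_2=p^l$, and $l\ne0$ because $q_2\ne1$. $\square$

For a concrete counterexample take $W=\mathcal F\otimes\mathcal F$, so that $p=q_2^2$. Use the vectors $|0\rangle\otimes|0\rangle$ and $\langle\alpha_j|\otimes\langle\alpha_j|$, on which $X^\pm$ act trivially. By the coproduct and (2.1), the matrix element of $\mathbf E(1,x)$ is a monomial times $\zeta_{jj}(x)+\zeta_{jj}(1/x)=1+q_2$. Thus
$$g(x)\doteq\frac1{(1-q_2x)(1-x/q_2^2)},$$
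which is nonzero and violates (4.7).

The proposal also fails when the vertical legs are Fock modules. The intertwiner $\Phi\otimes1$ on $\mathcal F\otimes W_2$ has arbitrary level, but its correlators are those of level one. For $(\Lambda,\Lambda')=(\square,\varnothing)$ we have $g\doteq1/(1-x)$, and the Fock $\mathcal R$-matrix is $\doteq(1-q_2x)/(1-x)$. The ratio $g(x/p)/g(x)$ matches a shift of this $\mathcal R$-matrix only if $p=q_2$.

## 5 Discussion

We have removed the level one restriction of [1] from the intertwiners, their operator products and their exchange relations. The diagonal $(q,t)$-KZ equation holds at all levels for traces, where its step is the free parameter $Q$. Vacuum expectation values are given by the closed formula (4.2), but in general they do not satisfy the diagonal equation with step $C^2$.

We have not derived a non-diagonal equation of Frenkel–Reshetikhin type for these expectation values. We have also not treated dual intertwiners, the cases $n\le2$, or special values of $q$ and $d$. The proofs of Theorems 1 and 2 rely only on the form of the defining relations, the existence of irreducible lowest weight modules, the invertibility of $A(r)$, and (F1)–(F2). This suggests an extension to other quivers.

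## Appendix A. Symmetrized currents

**Lemma A.1.** *In a horizontal module, (2.5) defines an operator series whose matrix elements are vector-valued elements of $S$. Moreover,*
$$\mathbf E(\mathbf z)\,\mathbf E(\mathbf z')=\mathbf E(\mathbf z,\mathbf z')\Big/\prod_{a,b}\zeta_{i_ai'_b}(z'_b/z_a),\tag{A.1}$$
*with the right side expanded in $z'_b/z_a$.*

*Proof.* Let $V$ be the product of $z_a-z_b$ over the pairs $a<b$ of equal color. The series $\big(V\prod\zeta\big)E_{i_1}(z_1)\cdots E_{i_N}(z_N)$ is well defined, because $V\prod\zeta$ is a Laurent polynomial. By (2.3), it is independent of the order of the currents up to sign, and it is skew-symmetric in each color.

Moving a current to the right end bounds the powers of its variable from below, since $E_{i,k}w=0$ for large $k$. Moving it to the left end bounds them from above, since the grading is non-negative. Matrix elements are therefore skew-symmetric Laurent polynomials, and hence divisible by $V$. We define $\mathbf E$ as the quotient. It satisfies the wheel conditions by (F2).

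The product of currents is a Laurent series in the region $|z_1|\gg\dots\gg|z_N|$, so it equals the expansion of $\mathbf E/\prod\zeta$ there. Comparing these expansions gives (A.1). $\square$

**Lemma A.2.** *Let $Y$ satisfy (c). Then $\mathbf Y(\mathbf z)=\prod_a\tilde P_{i_a}(z_a)\,Y\mathbf E(\mathbf z)$, and its matrix elements lie in $S$. For $z$ of color $i$,*
$$E_i(z)\mathbf Y(\mathbf z)=\Big[\frac{\mathbf Y(z,\mathbf z)}{P_i(z)\prod_a\zeta_{ii_a}(z_a/z)}\Big]^+,\qquad \mathbf Y(\mathbf z)E_i(z)=\Big[\frac{\mathbf Y(z,\mathbf z)}{\tilde P_i(z)\prod_a\zeta_{i_ai}(z/z_a)}\Big]^-.$$

*Proof.* Compare matrix elements of $\prod P\cdot\mathbf EY$ and $\prod\tilde P\cdot Y\mathbf E$. Each is a sum over an intermediate degree, and only finitely many terms contribute to a given total degree in $\mathbf z$. By Lemma A.1, all homogeneous components lie in $S$. The total degree is bounded above in the first series and bounded below in the second.

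Applying (c) $N$ times shows that the two series agree after multiplication by $V$. Cancel $V$ in each homogeneous component. The two series are then equal, so both are finite sums and lie in $S$.

Matrix elements of $E_i(z)\mathbf Y(\mathbf z)$ are Laurent series in $z^{-1}$ whose coefficients are Laurent polynomials in $\mathbf z$. By (A.1), multiplying by $P_i(z)\prod_a\zeta_{ii_a}(z_a/z)$ gives $\mathbf Y(z,\mathbf z)$. This multiplier is invertible in the ring of such series, which proves the first formula. The second follows in the same way from the other expression for $\mathbf Y$, using Laurent series in $z$. $\square$

## Appendix B. Residue description of vertical modules

Write $\mathrm{Rad}=\{u\in T:\langle u,S\rangle_P=0\}$.

**Lemma B.1.** *The space $M=T/\mathrm{Rad}$ is a $U$-module with $q^c=1$, on which the $E_{i,k}$ act by left multiplication. It satisfies (2.7).*

*Proof.* Let $\gamma$ be an indeterminate, and put
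$$\tilde P_i^\gamma(z)=\gamma^{-\deg P_i}\tilde P_i(z/\gamma^2),\qquad \psi_i^\gamma=\tilde P_i^\gamma/P_i.$$
Over $\mathbb C(\gamma)$ there is an irreducible lowest weight module $M^\gamma$ of weight $\psi^\gamma$ [18, sec. 2]. It is a quotient of $T\otimes\mathbb C(\gamma)$. A vector $u|\varnothing)$ containing $N$ factors $E$ vanishes exactly when every product of $N$ modes of $F$ kills it.

By (2.1) and (2.2),
$$F_j(w)E_{i_1}(z_1)\cdots E_{i_N}(z_N)|\varnothing)=\frac{-1}{q-q^{-1}}\sum_{a:\,i_a=j}\delta\Big(\frac w{z_a}\Big)(R_a^+-R_a^-)\prod_{b\ne a}E_{i_b}(z_b)|\varnothing),\tag{B.1}$$
where $R_a=\psi_j^\gamma(z_a)\prod_{b>a}G_{ji_b}(z_b/z_a)$ is expanded in $z_a^{\mp1}$.

Apply $F_{j_1,k_1}\cdots F_{j_N,k_N}$ by iterating (B.1). Each variable is expanded at $\infty$ or at $0$ relative to the variables of larger index, so the signed sum of expansions is $\mathcal D$. A factor $G_{i_ai_b}(z_b/z_a)$ with $a<b$ appears exactly when $z_a$ is removed before $z_b$. Substituting $G_{ij}(x)=\zeta_{ji}(1/x)/\zeta_{ij}(x)$ gives
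$$F_{j_1,k_1}\cdots F_{j_N,k_N}\,u|\varnothing)=(q^{-1}-q)^{-N}\Big\langle u,\ f\prod_a\tilde P^\gamma_{i_a}(z_a)\Big\rangle_P|\varnothing).$$
Here $f$ is the color symmetrization of $\prod_sz_s^{k_s}\prod_{s<t}\zeta_{j_sj_t}(z_t/z_s)$. By (F1), these $f$ span $S$. The kernel of $T\otimes\mathbb C(\gamma)\to M^\gamma$ is therefore the annihilator of $S\cdot\prod_a\tilde P_{i_a}(z_a/\gamma^2)$.

This kernel contains $\mathrm{Rad}\otimes\mathbb C(\gamma)$. Suppose it were larger. After clearing denominators, subtracting elements of $\mathrm{Rad}[\gamma]$ and dividing by a power of $\gamma$, it would contain a polynomial $u(\gamma)$ with $u(0)\notin\mathrm{Rad}$. At $\gamma=0$, the factor $\tilde P_i(z/\gamma^2)$ becomes the nonzero constant $\tilde P_i(\infty)$. This gives $\langle u(0),S\rangle_P=0$, a contradiction.

Hence $M^\gamma=(T/\mathrm{Rad})\otimes\mathbb C(\gamma)$. By (2.1) and (B.1), all generators act with coefficients in $\mathbb C[\gamma^{\pm1}]$, so we may set $\gamma=1$. The last relation of (2.7) holds because $\mathcal D$ kills Laurent polynomials. $\square$

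**Lemma B.2.** *For every $L$, the module $M_j(L,v)$ has a basis $|\Lambda)=u_\Lambda|\varnothing)$ with the properties listed in (F3). For any color-symmetric Laurent polynomial $\varphi$ and any $f\in S$,*
$$\langle u_\Lambda,\varphi f\rangle_P=\varphi\big(\{v\chi_\square\}_{\square\in\Lambda}\big)\,\langle u_\Lambda,f\rangle_P.\tag{B.2}$$

*Proof.* Let $\varphi$ act on $T$ by multiplying the series $E_{i_1}(z_1)\cdots E_{i_N}(z_N)$. Then $\langle\varphi u,f\rangle_P=\langle u,\varphi f\rangle_P$. So $\varphi$ acts on $T/\mathrm{Rad}$, independently of $L$ and $\gamma$.

By (2.4) with $C=1$, the mode $h_{i,r}$ acts as its vacuum eigenvalue plus the $r$-th power sum of the variables of color $i$. The module $M^\gamma$ has generic level $\gamma L$, so (F3) applies to it. The power sums are therefore diagonal, with eigenvalues $\sum_{\bar c(\square)=i}(v\chi_\square)^r$. These eigenvalues do not involve $\gamma$, and they separate the $\Lambda$. The eigenvectors can thus be chosen in $T/\mathrm{Rad}$.

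The action of the $E_{i,k}$ does not involve $L$ or $\gamma$ either, so the coefficients for adding a box stay nonzero. Finally, the power sums with $r\ne0$ generate all color-symmetric Laurent polynomials, which gives (B.2). $\square$

## References

[1] H. Awata, H. Kanno, A. Mironov, A. Morozov, K. Suetake and Y. Zenkevich, *$(q,t)$-KZ equations for quantum toroidal algebra and Nekrasov partition functions on ALE spaces*, arXiv:1712.08016.

[2] I. Frenkel and N. Reshetikhin, Comm. Math. Phys. **146** (1992) 1.

[3] H. Awata, B. Feigin and J. Shiraishi, arXiv:1112.6074.

[4] H. Awata, H. Kanno, A. Mironov, A. Morozov, An. Morozov, Y. Ohkubo and Y. Zenkevich, arXiv:1703.06084.

[5] J.-E. Bourgine, M. Fukuda, K. Harada, Y. Matsuo and R.-D. Zhu, arXiv:1703.10759.

[6] H. Awata, H. Kanno, A. Mironov, A. Morozov, K. Suetake and Y. Zenkevich, *The MacMahon R-matrix*, arXiv:1810.07676.

[7] P. Cheewaphutthisakun and H. Kanno, *MacMahon KZ equation for Ding-Iohara-Miki algebra*, arXiv:2101.01420.

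[8] Z. Chen and X.-M. Ding, *Free field realization of the Ding-Iohara algebra at general levels*, arXiv:2504.17508.

[9] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, arXiv:math/9809036.

[10] B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, *Branching rules for quantum toroidal $\mathfrak{gl}_n$*, arXiv:1309.2147.

[11] A. Neguţ, *Quantum toroidal and shuffle algebras*, arXiv:1302.6202.

[12] A. Neguţ, *Category $\mathcal O$ for quantum loop algebras*, arXiv:2501.00724.

[13] A. Neguţ, *The R-matrix of the quantum toroidal algebra*, arXiv:2005.14182.

[14] E. Frenkel and D. Hernandez, *Baxter's relations and spectra of quantum integrable models*, arXiv:1308.3444.

[15] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra **196** (1997) 436.

[16] T. Fonseca and P. Zinn-Justin, *Higher spin polynomial solutions of quantum Knizhnik–Zamolodchikov equation*, arXiv:1212.4672.

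[17] M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models*, AMS, 1995.

[18] B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, *Representations of quantum toroidal $\mathfrak{gl}_n$*, arXiv:1204.5378.

[19] Y. Saito, Publ. RIMS **34** (1998) 155, arXiv:q-alg/9611030.

[20] K. Miki, Lett. Math. Phys. **47** (1999) 365.
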